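\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\hK}{\widehat K}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Presymplectic Path Spaces and Semi-Poisson Tensors}
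\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contravariant $2$-tensor field $\pi$ and a boundary condition define a space of
$\pi$-compatible paths, which for Poisson $\pi$ is the constraint set of the Poisson sigma model.
Cattaneo proved that, for free ends, this space is coisotropic if and only if $\pi$ is Poisson.
We determine, for every tensor field and every submanifold of allowed end points, when it is
presymplectic. For free ends this happens if and only if the symmetric part of $\pi$ has locally
constant rank and the Jacobi identity holds along its kernel, which is then a Lie algebroid.
In the same generality we determine when the space is coisotropic, and we show that finite
dimensionality of the reduced tangent spaces already forces $\pi$ to be Poisson wherever the paths go.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Throughout, $M$ is a smooth manifold of dimension $m$ and $I=[0,1]$. As in \cite{CF01,C14},
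$T^*PM$ is the Banach manifold of pairs $a=(X,\eta)$, where $X\colon I\to M$ is a $C^1$ path and
$\eta$ is a continuous section of $X^*T^*M$. (We trivialize $T^*I$ by the coordinate $u$ and write a
dot for $\dd/\dd u$.) It carries the weak symplectic form $\Omega=\dd\Theta$, where
$\Theta=\int_I\br\eta{\delta X}$.

Fix a smooth section $\pi$ of $TM\otimes TM$, with no symmetry assumed, and set
$\br{\pi^\sharp\alpha}\beta=\pi(\alpha,\beta)$. Fix also a submanifold $B\subset M\times M$.
We study the space
\[
\calC=\calC_\pi(M;B):=\{(X,\eta)\in T^*PM:\dot X+\pi^\sharp\eta=0,\ (X(0),X(1))\in B\}.
\]
The spaces considered in \cite{C14} are those with $B=C_0\times C_1$. In general $\calC$ is singular,
and $T_a\calC$ denotes the space of solutions of the linearized equation and boundary condition.
Let $T_a^\perp\calC$ be its $\Omega$-orthogonal in $T_aT^*PM$, and let
\[
K_a:=T_a\calC\cap T_a^\perp\calC
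\]
be the kernel of $\Omega$ on $T_a\calC$. Thus $\calC$ is \emph{coisotropic} if $K_a=T_a^\perp\calC$ for all $a$.

By a subbundle of a Banach bundle we mean a family of subspaces that is locally the range of a
norm-continuous family of projections. We call $\calC$ \emph{regular} if $T\calC$ is a subbundle of
$T(T^*PM)|_\calC$. This only says that the linearized boundary condition has locally constant rank
(Lemma~\ref{l:hat}), and it is automatic for $B=C\times M$. We call $\calC$ \emph{presymplectic} if it is
regular and $K$ is a subbundle of $T\calC$. This is the usual hypothesis for symplectic reduction.

\subsection{The main results}
Write
\[
\sigma(\alpha,\beta):=\pi(\alpha,\beta)+\pi(\beta,\alpha),\qquad
\Lambda:=\pi-\tfrac12\sigma,\qquad R_x:=\ker\sigma_x\subset T_x^*M.
\]
Choose a torsion-free connection $\nabla$ and define $J(\zeta,\alpha,\gamma)=\zeta_k\alpha_l\gamma_sJ^{kls}$ by
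\begin{equation}\label{e:J}
J^{kls}:=\pi^{rs}\nabla_r\pi^{kl}-\pi^{kr}\nabla_r\pi^{ls}+\pi^{lr}\nabla_r\pi^{ks}.
\end{equation}
For a bivector field, $J$ is a nonzero constant multiple of the Schouten--Nijenhuis bracket $[\pi,\pi]$.
Changing the connection by a symmetric tensor $\Gamma$ adds $\Gamma^k_{rp}\pi^{rs}\sigma^{pl}$ to $J^{kls}$,
so $J(\cdot,\alpha,\cdot)$ is intrinsic for $\alpha\in R$. We say that $\pi$ is \emph{semi-Poisson} if
$\sigma$ has locally constant rank and $J(\cdot,\alpha,\cdot)=0$ for all $\alpha\in R$.
Our first result concerns free ends.

\begin{Thm}\label{t:free}
$\calC_\pi(M;M\times M)$ is presymplectic if{f} $\pi$ is semi-Poisson. In this case $R$ is a Lie algebroid
with anchor $\pi^\sharp$, and $K_a$ is isomorphic to the space of $C^1$ sections of $X^*R$ that vanish at both ends.
\end{Thm}

Cattaneo \cite[Theorem~1.1]{C14} proved that this space is coisotropic if{f} $\pi$ is a Poisson bivector field;
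the if-part goes back to \cite{I,SS,CF01}. Poisson bivector fields are the semi-Poisson tensors for which
$\sigma$ has rank zero. In particular, on a connected manifold, a tensor that is skew-symmetric at one point and
has a presymplectic path space is Poisson. Semi-Poisson tensors of positive rank arise, for instance, from
quasi-Poisson manifolds. When $\sigma\ge0$, their graphs are transverse generalized metrics, which
\v Severa and Strobl \cite{SeS} introduced for the gauging of sigma models. Both facts are explained in
Section~\ref{s:semi}.

For general $B$ the answer is different, since $\calC$ can be presymplectic even if $\pi$ is nowhere
semi-Poisson (Example~\ref{x:null}). To state it we attach three finite-dimensional spaces to $a\in\calC$.
The first depends only on the end points:
\begin{multline*}
W_a:=\{(\beta_0,\beta_1)\in T^*_{X(0)}M\oplus T^*_{X(1)}M:\\
(\beta_0,-\beta_1)\in N^*B,\ ((\pi^\sharp)^t\beta_0,(\pi^\sharp)^t\beta_1)\in TB\},
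\end{multline*}
where $N^*B$ is the conormal bundle. The other two are defined when $\sigma$ has constant rank along $X$.
Let $H_x$ be the orthogonal complement of $R_x$ for an auxiliary Riemannian metric. In
subsection~\ref{s:normal} we construct a connection on $X^*H$ that preserves $\sigma$. Let
$h_u\colon H_{X(u)}\to H_{X(0)}$ be its parallel transport, extended by zero on $R_{X(u)}$.
Define $F(u)\colon R_{X(u)}\to H_{X(0)}$ by
\begin{equation}\label{e:F}
\sigma(F(u)r,h_uw)=J(\eta(u),r,w)\qquad\forall w\in H_{X(u)},
\end{equation}
and set
\begin{align*}
Y_a&:=\textstyle\sum_{u\in I}\Ima F(u)\subset H_{X(0)},\\
Z_a&:=\{(\beta_0,\beta_1)\in W_a:\sigma(h_0\beta_0,Y_a)=0,\ h_1\beta_1-h_0\beta_0\in Y_a\}.
\end{align*}
Finally, let $M_B\subset M$ be the set of points that lie on some path in $\calC$.

\begin{Thm}\label{t:general}
Let $\pi$ and $B$ be arbitrary. Then $\calC_\pi(M;B)$ is presymplectic if{f} it is regular and the following hold:
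\begin{enumerate}
\item the rank of $\sigma$ at $X(u)$ is a locally constant function of $(a,u)\in\calC\times I$;
\item $J(\cdot,\alpha,\alpha')=0$ for all $x\in M_B$ and $\alpha,\alpha'\in R_x$;
\item $\sigma(Y_a,Y_a)=0$ for all $a\in\calC$;
\item $\dim Z_a-\dim Y_a$ is a locally constant function on $\calC$.
\end{enumerate}
\end{Thm}

In the following case, which covers all bivector fields, the parallel transport drops out of (3) and (4).

\begin{Cor}\label{c:semidef}
Let $\sigma$ be semidefinite and $B=C_0\times C_1$. Then $\calC$ is presymplectic if{f} it is regular,
condition {\rm(1)} holds, $J(\cdot,R,\cdot)=0$ on $M_B$, and the ranks of $\pi$ on $N^*_{X(0)}C_0$ and on
$N^*_{X(1)}C_1$ are locally constant functions on $\calC$.
\end{Cor}

If $\pi$ is assumed to be Poisson, the last condition is the pre-Poisson condition of \cite{CZ}, and its role is
known from the work of Calvo and Falceto \cite{CaF04,CaF06} and of Cattaneo \cite[Theorem~4.2]{C08}.
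We know of no earlier characterization of presymplecticity without that assumption.

Next we describe the coisotropic case in the same generality. The Jacobi identity turns out to follow from
much less than coisotropy.

\begin{Thm}\label{t:finite}
For arbitrary $\pi$ and $B$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\sigma$ and $[\Lambda,\Lambda]$ vanish at every point of $M_B$;
\item[(b)] $T_a\calC/K_a$ is finite dimensional for $a$ in a dense subset of $\calC$;
\item[(c)] $T^\perp_a\calC/K_a$ is finite dimensional for $a$ in a dense subset of $\calC$.
\end{enumerate}
If they hold, then for every $a\in\calC$ we have $\dim T_a\calC/K_a\le 2m$, and $\dim T_a^\perp\calC/K_a$ is the
rank of the form $\pi\oplus(-\pi)$ on $N^*_{(X(0),X(1))}B$. In particular, $\calC$ is coisotropic if{f}
{\rm(a)} holds and this form vanishes for every $a\in\calC$.
\end{Thm}

The last sentence contains Theorem~1.1 of \cite{C14} (take $B=M\times M$) and Theorem~1.2 of \cite{C14},
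announced in \cite{CF04} (take $\pi$ Poisson and $B=C_0\times C_1$). It is noted in \cite{C14} that coisotropy
for restricted end points need not make $\pi$ Poisson. Condition (a) says exactly what remains true.

\begin{Rem}
We work in the moving frame of \cite{C14}. The operator $\calD$ that governs $K$ below is the matrix of Poisson
brackets of the constraints, familiar from the current algebra of Alekseev and Strobl \cite{AS}. The main new
step is the necessity of (1)--(3), which we obtain by letting a path pause and then make a small excursion.
We do not discuss whether the leaf space of $K$ is smooth.
\end{Rem}

\subsection{The case of the circle}
Replacing $I$ by $S^1$ gives the weak symplectic manifold $T^*LM$ and the set $\calC_\pi(M)$ of
$\pi$-compatible loops. Laurent-Gengoux and Turki \cite{LT} showed that this set need not be a submanifold,
so we use the definitions above.

\begin{Thm}\label{t:circle}
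Theorems~\ref{t:general} and~\ref{t:finite} hold for $\calC=\calC_\pi(M)\subset T^*LM$, with $B$ the diagonal
and $M_B=M$.
\end{Thm}

That $\calC_\pi(M)$ is coisotropic if{f} $\pi$ is Poisson is proved in \cite{C14} and, for bivector fields and an
algebraic notion of coisotropy, in \cite{LT}.

\section{Tangent, orthogonal and characteristic bundles}\label{s:tangent}
We begin by recalling the description of tangent vectors in \cite[Section~2]{C14}, which holds for any tensor
$\pi$. The connection identifies a vector at $a\in\calC$ with a pair $(\xi,e)$, where $\xi$ is a $C^1$ section of
$X^*TM$ and $e$ is a continuous section of $X^*T^*M$. The linearized equation is
\[
D\xi+\pi^\sharp e=0,\qquad D\xi:=\nabla_{\dot X}\xi+(\nabla_\xi\pi)^\sharp\eta.
\]
Let $V:=T_{X(0)}M$ and let $U(u)\colon T_{X(u)}M\to V$ be the parallel transport of $D$. Put
\[
\lambda:=U\xi,\qquad\phi:=(U^t)^{-1}e,\qquad P:=U\pi^\sharp U^t,\qquad\Sigma:=P+P^t.
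\]
Then $T_aT^*PM=C^1(I,V)\oplus C^0(I,V^*)$, the linearized equation is $\dot\lambda+P\phi=0$, and
\[
\Omega((\lambda,\phi),(\tilde\lambda,\tilde\phi))=\int_I\br\phi{\tilde\lambda}-\br{\tilde\phi}\lambda.
\]
From now on we identify $T^*_{X(u)}M$ with $V^*$ through $U(u)^t$. With this convention
\begin{equation}\label{e:P}
\br{Pb}c=\pi(b,c),\qquad\br{\Sigma b}c=\sigma(b,c),\qquad\br{\dot Pb}c=J(\eta,b,c).
\end{equation}
The last formula is obtained by inserting $\dot X^r=-\eta_k\pi^{kr}$ into
\[
(D\pi)^{ls}=\dot X^r\nabla_r\pi^{ls}+\eta_k(\pi^{rs}\nabla_r\pi^{kl}+\pi^{lr}\nabla_r\pi^{ks}).
\]

If we trivialize $TM$ near $X(0)$, the space $V$ is locally independent of $a$. By continuous dependence for
linear differential equations, $U$ and $P$ depend continuously on $a$ in the $C^1$ norm. So $(\lambda,\phi)$ is a
local trivialization of $T(T^*PM)|_\calC$.

\subsection{The kernel of the symplectic form}
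Let $\sfT\subset V\oplus V$ be the image of $T_{(X(0),X(1))}B$ under $\mathrm{id}\oplus U(1)$, and define
\begin{align*}
\sfN&:=\{(b_0,b_1)\in V^*\oplus V^*:\br{b_0}{\lambda_0}=\br{b_1}{\lambda_1}\ \forall(\lambda_0,\lambda_1)\in\sfT\},\\
\calF_a&:=\{(\lambda,\phi):\dot\lambda+P\phi=0\},\\
\calB_a&:=\{b\in C^1(I,V^*):(b(0),b(1))\in\sfN\},\\
E_a&:=\{b\in\calB_a:\dot b=0,\ P^tb=0\}.
\end{align*}
The space $\calF_a$ is freely parametrized by $\lambda(0)$ and $\phi$, and $T_a\calC$ is the kernel of the
end point map $\varepsilon_a\colon\calF_a\to(V\oplus V)/\sfT$. For $b\in C^1(I,V^*)$ set
\[
jb:=(P^tb,\dot b),\qquad
\calD b:=\Sigma\dot b+\dot P^tb=\frac{\dd}{\dd u}(\Sigma b)-\dot Pb.
\]
Then $jb\in\calF_a$ if{f} $\calD b=0$. Moreover,
\begin{equation}\label{e:skew}
\br{\calD b}c+\br{\calD c}b=\frac{\dd}{\dd u}\,\sigma(b,c).
\end{equation}
Finally, let
\[
\hK_a:=\{b\in C^1(I,V^*):\calD b=0,\ (b(0),b(1))\in W_a\},
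\]
so that $E_a\subset\hK_a\subset\calB_a$.

\begin{Prop}\label{p:perp}
The map $\varepsilon_a$ has rank $\codim B-\dim E_a$. The kernel of $j$ on $\calB_a$ is $E_a$, and
\[
T_a^\perp\calC=j\calB_a,\qquad K_a=j\hK_a.
\]
\end{Prop}
\begin{proof}
An element $(b_0,b_1)$ of $\sfN$ annihilates the image of $\varepsilon_a$ if{f}
$\br{b_0}{\lambda_0}=\br{b_1}{\lambda_0-\int_IP\phi}$ for all $\lambda_0$ and $\phi$. This means that $b_0=b_1$
and $P^tb_1\equiv0$, which gives the rank. The statement about the kernel of $j$ is clear.

For $y=(\lambda,\phi)\in\calF_a$, integration by parts gives
\begin{equation}\label{e:green}
\Omega(y,jb)=\br{b(0)}{\lambda(0)}-\br{b(1)}{\lambda(1)}.
\end{equation}
Hence $j\calB_a\subset T_a^\perp\calC$. Conversely, let $z\in T_a^\perp\calC$. The functional $\Omega(\cdot,z)$ on
$\calF_a$ vanishes on $\ker\varepsilon_a$, so it equals \eqref{e:green} for some $b\in\calB_a$. Therefore
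$(\tilde\lambda,\tilde\phi):=z-jb$ is orthogonal to $\calF_a$. Testing with constant $\lambda$ and $\phi=0$ gives
$\int_I\tilde\phi=0$. Thus $c(u):=\int_0^u\tilde\phi$ vanishes at both ends, and $z-j(b+c)$ is orthogonal to
$\calF_a$ and of the form $(\mu,0)$. Since $\phi$ is arbitrary in $\calF_a$, we get $\mu=0$. So $z\in j\calB_a$.

For $b\in\calB_a$, the vector $jb$ lies in $T_a\calC$ if{f} $\calD b=0$ and the end values of $P^tb$ lie in $\sfT$,
that is, if{f} $b\in\hK_a$.
\end{proof}
For Poisson $\pi$, this description of $T^\perp\calC$ is in \cite{C08,C14}.

\subsection{A normal form}\label{s:normal}
Suppose that $\sigma$ has constant rank $m-\rho$ along $X$. Then $X^*T^*M=X^*R\oplus X^*H$ is a sum of $C^1$
subbundles, and $\sigma$ is nondegenerate on $X^*H$. Since $\calD(fb)=f\calD b+\dot f\,\Sigma b$, the formula
\[
\sigma(\nabla^aw,w')=\br{\calD w}{w'},\qquad w,w'\text{ sections of }X^*H,
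\]
defines a connection $\nabla^a$ on $X^*H$ with continuous coefficients. It preserves $\sigma$ by \eqref{e:skew}.
Its parallel transport is the map $h$ of the Introduction. We describe a section $b$ of $X^*T^*M$ by its
$R$-component $n$ and by the function $v:=hb\in C^1(I,H_{X(0)})$.

\begin{Lem}\label{l:normal}
The equation $\calD b=0$ is equivalent to the system
\begin{equation}\label{e:normal}
\dot v=Fn,\qquad\sigma(Fr,v)=J(\eta,n,r)\quad\forall r\in X^*R.
\end{equation}
\end{Lem}
\begin{proof}
Write $b=n+w$, and let $r$ and $w'$ be $C^1$ sections of $X^*R$ and $X^*H$. Since $\Sigma r=0$, \eqref{e:P} gives
$\calD r=-J(\eta,r,\cdot)$, and likewise for $n$. By \eqref{e:skew} and \eqref{e:F},
$\br{\calD w}r=-\br{\calD r}w=\sigma(Fr,v)$. Hence
\[
\br{\calD b}{w'}=\sigma(\dot v-Fn,hw'),\qquad\br{\calD b}r=\sigma(Fr,v)-J(\eta,n,r).\qedhere
\]
\end{proof}
Splittings of this kind are standard for skew-adjoint differential-algebraic equations; see \cite{KM}.

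\subsection{Subbundles}
We collect some elementary facts. Applying the projections to a fixed vector shows that every vector of a
subbundle extends to a continuous local section. Two nearby projections $Q$ and $Q'$ are conjugate by
$Q'Q+(1-Q')(1-Q)$, so a subbundle is a Banach bundle and has locally constant codimension. A family of subspaces
of a subbundle $\mathcal G$ is a subbundle of $\mathcal G$ if{f} it is a subbundle of the ambient bundle, as one
sees by restricting or composing projections.

\begin{Lem}\label{l:sub}
Let $\Phi_z$ be a norm-continuous family of bounded operators between the fibers of two Banach bundles.
\begin{enumerate}
\item[(i)] The set of $z$ for which the restriction of $\Phi_z$ to a given subbundle is surjective is open.
\item[(ii)] If every $\Phi_z$ has finite rank, then $\ker\Phi$ is a subbundle if{f} the rank is locally constant.
\end{enumerate}
\end{Lem}
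\begin{proof}
For (i), compose with the projections and use that surjective operators form an open set.
In (ii), the condition is necessary because the rank is the codimension of the kernel. Suppose that the rank is
$k$ near $z_0$, and trivialize the bundles. Choose a $k$-dimensional subspace $S$ of the source and a bounded map
$q$ from the target to $\bbR^k$ such that $q\Phi_z|_S$ is invertible at $z_0$, hence nearby. Then
$\ker\Phi_z=\ker q\Phi_z$ is the range of the projection $1-(q\Phi_z|_S)^{-1}q\Phi_z$.
\end{proof}

\begin{Lem}\label{l:hat}
$\calC$ is regular if{f} the rank of $\varepsilon_a$, or equivalently $\dim E_a$, is locally constant.
If $\calC$ is regular, then $K$ is a subbundle if{f} $\hK$ is.
\end{Lem}
\begin{proof}
The projections $(\lambda,\phi)\mapsto(\lambda(0)-\int_0^\bullet P\phi,\phi)$ show that $\calF$ is a subbundle.
The first claim now follows from Lemma~\ref{l:sub}(ii) and Proposition~\ref{p:perp}.

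Let $\calC$ be regular. By Lemma~\ref{l:sub}(ii), $\calB$ is a subbundle, and $E$ is a subbundle of the constant
functions, hence of $\calB$. Near $a_0\in\calC$ write $\calB=E\oplus\calB'$ with $\calB'$ a trivialized subbundle.
At $a_0$, let $p$ be a projection of $C^1(I,V^*)$ onto $\calB'$. The map $j$ is injective on $\calB'$, and
$(\lambda,\phi)\mapsto p\int_0^\bullet\phi$ is a left inverse up to the finite rank operator $b\mapsto p(b(0))$.
So $j$ has closed range, and by the Hahn--Banach theorem we can correct this map to a bounded left inverse
$\ell_0$. Then $\ell:=(\ell_0j)^{-1}\ell_0$ is a continuous family of left inverses of $j|_{\calB'}$ near $a_0$.

We have $K=j(\hK\cap\calB')$. If $Q$ projects onto $\hK\cap\calB'$, then $jQ\ell$ projects onto $K$. If $Q$ projects
onto $K$, then $\ell Qj$ projects onto $\hK\cap\calB'$. Finally, $\hK=E\oplus(\hK\cap\calB')$ is a subbundle of
$E\oplus\calB'$ if{f} its second summand is a subbundle of $\calB'$.
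\end{proof}

\subsection{Pauses and excursions}\label{s:pause}
By a \emph{reparametrization} we mean a $C^1$ map $\tau\colon I\to I$ that is the identity near $0$ and $1$.
It is essential that $\tau$ need not be monotone. For $a\in\calC$ the path
\[
\tau^*a:=(X\circ\tau,\ \dot\tau\,\eta\circ\tau)
\]
lies in $\calC$. By uniform continuity of $\dot X$ and $\eta$, it depends continuously on $(\tau,a)$, where $\tau$
varies in the $C^1$ topology. The connection $D$ of $\tau^*a$ is the pullback of that of $a$. So $U$, $P$ and,
when defined, $h$ are composed with $\tau$, and $F$ is replaced by $\dot\tau\,F\circ\tau$.

Put $I':=(\frac13,\frac23)$. Fix a smooth $\chi\colon I\to[0,1]$ that equals $1$ on $I'$ and vanishes near the ends.
For $s\in I$ the reparametrization
\[
\tau_s(u):=(1-\chi(u))\,u+\chi(u)\,s
\]
equals $s$ on $I'$. Thus $\tau_s^*a$ pauses at $X(s)$ during $I'$.

\begin{Lem}\label{l:access}
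For every $x\in M_B$ and $\zeta\in T^*_xM$ there is a path in $\calC$ with $X(\frac12)=x$ and $\eta(\frac12)=\zeta$.
\end{Lem}
\begin{proof}
This is a variant of an argument in \cite{C14,LT}. Take a path in $\calC$ that pauses at $x$ during $I'$.
Extend $\zeta$ to a $1$-form $\alpha$, and let $c$ be the integral curve of $-\pi^\sharp\alpha$ with $c(0)=x$.
Let $f$ be smooth and compactly supported in $I'$, with values in the domain of $c$, $f(\frac12)=0$ and
$\dot f(\frac12)=1$. On $I'$ replace the path by $(c\circ f,\ \dot f\,\alpha(c\circ f))$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorems~\ref{t:free} and~\ref{t:general}}
We start with Theorem~\ref{t:general}. By Lemma~\ref{l:hat}, we have to show that $\hK$ is a subbundle if{f}
conditions (1)--(4) hold.

\begin{Prop}\label{p:one}
If $\hK$ is a subbundle, then {\rm(1)} holds.
\end{Prop}
\begin{proof}
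Let $(a_k,s_k)\to(a,s)$ in $\calC\times I$, and let $\Sigma_k$ and $\Sigma$ refer to $a_k$ and $a$.
Then $\tau_{s_k}^*a_k\to\tau_s^*a$. On $I'$ the operators $\calD$ of these paths are
$\Sigma_k(s_k)\,\dd/\dd u$ and $\Sigma(s)\,\dd/\dd u$.

Let $r\in\ker\Sigma(s)$, and let $f$ be compactly supported in $I'$ with $\dot f(\frac12)=1$.
Then $fr\in\hK_{\tau_s^*a}$, so $fr$ is a $C^1$ limit of elements $b_k\in\hK_{\tau_{s_k}^*a_k}$.
The vectors $\dot b_k(\frac12)$ lie in $\ker\Sigma_k(s_k)$ and converge to $r$. Applying this to a basis, we get
$\dim\ker\Sigma_k(s_k)\ge\dim\ker\Sigma(s)$ for large $k$. The opposite inequality holds for large $k$ by
semicontinuity of the rank.
\end{proof}

Assume (1) and fix $a\in\calC$. Choose a $C^1$ frame of $X^*R$. Then $F(s)$ is a map $\bbR^\rho\to H_{X(0)}$, and
$G(s)(n,r):=J(\eta(s),n,r)$ is a bilinear form on $\bbR^\rho$. Both are continuous in $s$. Along $\tau^*a$ we use
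the pulled-back frame, and \eqref{e:normal} becomes
\begin{subequations}
\begin{gather}
\dot v=\dot\tau\,F(\tau)n,\label{e:ode}\\
\dot\tau\,\bigl(\sigma(F(\tau)r,v)-G(\tau)(n,r)\bigr)=0\qquad\forall r\in\bbR^\rho.\label{e:alg}
\end{gather}
\end{subequations}
The change of variables from $b$ to $(n,v)$ is multiplication by a fixed invertible $C^1$ matrix function composed
with $\tau$. It therefore depends norm-continuously on $\tau$. We will use twice the following observation:
\begin{equation}\label{e:pause}
\parbox{0.8\textwidth}{if $\tau$ is constant on $I'$, then $(n,0)\in\hK_{\tau^*a}$ for every $C^1$ function $n$
with compact support in $I'$.}
\end{equation}

\begin{Prop}\label{p:two}
If $\hK$ is a subbundle, then {\rm(2)} holds.
\end{Prop}
\begin{proof}
Fix $s\in(0,1)$. Let $f$ be compactly supported in $I'$ with $f(\frac12)=0$ and $\dot f(\frac12)=1$, and put
$\tau^\delta:=\tau_s+\delta f$ for small $\delta>0$. Any $(n,0)$ as in \eqref{e:pause} is a limit of elements
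$(n_\delta,v_\delta)\in\hK_{(\tau^\delta)^*a}$ as $\delta\to0$. At $u=\frac12$ we have $\tau^\delta=s$ and
$\dot\tau^\delta=\delta\ne0$, so \eqref{e:alg} gives
\[
\sigma(F(s)r,v_\delta(\tfrac12))=G(s)(n_\delta(\tfrac12),r).
\]
In the limit, $G(s)(n(\frac12),r)=0$. Since $n(\frac12)$ and $r$ are arbitrary, $G(s)=0$.
This holds for every path, and Lemma~\ref{l:access} gives (2).
\end{proof}

\begin{Prop}\label{p:three}
If $\hK$ is a subbundle, then {\rm(3)} holds.
\end{Prop}
\begin{proof}
We now know that $G=0$. Suppose that $\sigma(Y_a,Y_a)\ne0$. Then $\sigma(F(s_1)r_1,F(s_2)r_2)\ne0$ for some $s_i$
and $r_i$. By continuity and symmetry we may assume $0<s_1<s_2<1$. Put
\[
y:=F(s_1)r_1,\qquad\psi(s):=\sigma(y,F(s)\,\cdot\,)\in(\bbR^\rho)^*,
\]
and
\[
s_0:=\inf\{s>s_1:\psi(s)\ne0\}\in[s_1,s_2].
\]
We make the path go to $s_1$, continue to $s_0$, pause there, and come back to $s_1$. Precisely, choose
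$0<u_1<\frac13$, $\frac23<u_2<1$ and a reparametrization $\tau$ such that
\begin{itemize}
\item $\tau(u_1)=\tau(u_2)=s_1$, \ $\tau([u_1,u_2])=[s_1,s_0]$, \ and $\tau=s_0$ on $I'$;
\item each $u_i$ is a limit of points outside $[u_1,u_2]$ at which $\dot\tau\ne0$.
\end{itemize}
If $s_0>s_1$, then $\psi=0$ on $[s_1,s_0]$. If $s_0=s_1$, then $\dot\tau=0$ on $[u_1,u_2]$.
In either case $\dot\tau\,\psi(\tau)=0$ on $[u_1,u_2]$.

Let $I''\subset I'$ be a compact interval with nonempty interior, let $f\ge0$ be a smooth function supported in
$I''$ with maximum $1$, and put $\tau^\delta:=\tau+\delta f$. By \eqref{e:pause}, the map
\begin{equation}\label{e:res}
\hK_{(\tau^\delta)^*a}\to C^1(I'',\bbR^\rho),\qquad(n,v)\mapsto n|_{I''},
\end{equation}
is surjective for $\delta=0$. By Lemma~\ref{l:sub}(i) it is surjective for some small $\delta>0$, which we fix.

Let $(n,v)\in\hK_{(\tau^\delta)^*a}$. By \eqref{e:alg}, $\sigma(F(\tau^\delta)r_1,v)$ vanishes wherever
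$\dot\tau^\delta\ne0$. By continuity it vanishes at $u_1$ and $u_2$, that is, $\sigma(y,v(u_i))=0$.
Now \eqref{e:ode} gives
\[
0=\sigma(y,v(u_2)-v(u_1))=\int_{u_1}^{u_2}\dot\tau^\delta\,\br{\psi(\tau^\delta)}n
=\int_{I''}\dot\tau^\delta\,\br{\psi(\tau^\delta)}n.
\]
Since \eqref{e:res} is surjective, $\dot\tau^\delta\,\psi(\tau^\delta)=0$ on $I''$. So a primitive of $\psi$ is
constant on $\tau^\delta(I'')=[s_0,s_0+\delta]$, and $\psi$ vanishes there. This contradicts the definition of $s_0$.
\end{proof}

\begin{Prop}\label{p:four}
Assume {\rm(1)}, {\rm(2)} and {\rm(3)}. Then $\hK$ is a subbundle if{f} {\rm(4)} holds.
\end{Prop}
\begin{proof}
Use the auxiliary metric to view $\sigma$ as a self-adjoint operator. By (1) and compactness of $I$, the nonzero
eigenvalues of $\sigma(X(u))$ are bounded away from zero, locally uniformly in $a$. So the projection onto $X^*R$
is a contour integral of the resolvent over a fixed circle, and it depends continuously on $a$ in the $C^1$ norm.
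It follows that $h$ and $F$ depend continuously on $a$ in the $C^1$ and $C^0$ norms respectively. Hence the spaces
\[
\calS_a:=\{b\in C^1(I,V^*):\dot v=Fn\}
\]
form a subbundle, with projections $(n,v)\mapsto(n,v(0)+\int_0^\bullet Fn)$.

Let $b\in\calS_a$. Then $v(u)-v(0)\in Y_a$ for all $u$. By (2) and (3), the second equation in \eqref{e:normal}
reduces to $\sigma(Y_a,v(0))=0$. Therefore
\begin{equation}\label{e:KZ}
\hK_a=\{b\in\calS_a:(b(0),b(1))\in Z_a\}.
\end{equation}

The integrals $\int_IFn$, with $n$ compactly supported in $(0,1)$, fill $Y_a$. Indeed, a linear functional that
vanishes on all of them vanishes on every $\Ima F(u)$. So the end values of the elements of $\calS_a$ fill the space
\[
\{(b_0,b_1):h_1b_1-h_0b_0\in Y_a\},
\]
which contains $Z_a$ and has dimension $m+\rho+\dim Y_a$. By \eqref{e:KZ},
\begin{equation}\label{e:codim}
\dim\calS_a/\hK_a=m+\rho+\dim Y_a-\dim Z_a.
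\end{equation}
On the other hand, $\hK_a$ is the kernel on $\calS_a$ of the norm-continuous family of operators
\[
b\mapsto\bigl(\calD b,\ (b(0),b(1))\bmod\sfN,\ ((P^tb)(0),(P^tb)(1))\bmod\sfT\bigr).
\]
Their ranks are given by \eqref{e:codim}, and $\rho$ is locally constant. Lemma~\ref{l:sub}(ii) gives the claim.
\end{proof}
Propositions~\ref{p:one}--\ref{p:four} prove Theorem~\ref{t:general}.

\subsubsection{Free ends}
Let $B=M\times M$. Then $M_B=M$ and $\sfN=0$. So $E_a$, $W_a$ and $Z_a$ vanish, and $\calC$ is regular.

Suppose that $\calC$ is presymplectic. Condition (1), applied to the constant paths $(x,0)$, shows that $\sigma$ has
locally constant rank. By (4), $\dim Y_a$ is locally constant. The paths $u\mapsto(X(su),s\eta(su))$, $0\le s\le1$,
join $a$ to a path with $\eta=0$, for which $Y=0$. So $Y_a=0$ for all $a$, that is, $J(\eta,R,H)=0$ along every path.
With (2) and Lemma~\ref{l:access}, this shows that $\pi$ is semi-Poisson.

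Conversely, if $\pi$ is semi-Poisson, then $F=0$ and (1)--(4) hold. By \eqref{e:KZ}, $\hK_a$ consists of the pairs
$(n,0)$ with $n(0)=n(1)=0$, and $j$ maps it isomorphically onto $K_a$. In the variables $(\xi,e)$, with $\beta=-n$,
\[
K_a=\{(\pi^\sharp\beta,-D\beta):\beta\text{ a $C^1$ section of }X^*R,\ \beta(0)=\beta(1)=0\}.
\]
These are the symmetries of the Poisson sigma model, with the parameter restricted to $R$.
Together with Proposition~\ref{p:algebroid} below, which provides the Lie algebroid, this proves Theorem~\ref{t:free}.

\begin{Rem}
For free ends, $\calC$ is a Banach submanifold \cite{CF01,C14}. If $\pi$ is semi-Poisson, the projections above are
built from solutions of linear differential equations whose coefficients depend smoothly on $a$.
So Theorem~\ref{t:free} is unchanged if subbundles are required to be smooth.
\end{Rem}

\subsubsection{The semidefinite case}
We prove Corollary~\ref{c:semidef}. Assume (1). Since $\sigma$ is definite on $H$, condition (3) means $Y_a=0$.
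By Lemma~\ref{l:access}, conditions (2) and (3) together mean $J(\cdot,R,\cdot)=0$ on $M_B$. Assume this as well.
We have $W_a=W^0\oplus W^1$ with
\[
W^i=\{\beta\in N^*_{X(i)}C_i:\pi(\gamma,\beta)=0\ \forall\gamma\in N^*_{X(i)}C_i\}.
\]
Each $\beta\in W^i$ satisfies $\sigma(\beta,\beta)=0$, so it lies in $R$. Hence $Z_a=W_a$. The functions $\dim W^0$
and $\dim W^1$ are upper semicontinuous, so their sum is locally constant if{f} both are. Thus (4) is the rank
condition of the Corollary.

\subsection{Proof of Theorem~\ref{t:finite}}
The theorem follows from an alternative that holds at each path.

\begin{Prop}\label{p:alt}
Let $a\in\calC$. If $P$ is constant and skew-symmetric, then $\dim T_a\calC/K_a\le2m$, and
$\dim T_a^\perp\calC/K_a$ is the rank of $\pi\oplus(-\pi)$ on $N^*_{(X(0),X(1))}B$.
Otherwise both quotients are infinite dimensional.
\end{Prop}
\begin{proof}
In the first case $\calD=0$. By Proposition~\ref{p:perp},
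$T_a^\perp\calC/K_a\cong\calB_a/\hK_a\cong\sfN/W_a$. An element $(b_0,b_1)$ of $\sfN$ lies in $W_a$ if{f}
$\pi(c_0,b_0)-\pi(c_1,b_1)=0$ for all $(c_0,c_1)\in\sfN$, which gives the stated rank. If
$(\lambda,\phi)\in T_a\calC$ satisfies the $2m$ conditions $\lambda(0)=0$ and $\int_I\phi=0$, then it equals $jb$
with $b=\int_0^\bullet\phi\in\hK_a$. This gives the bound.

In the second case, $\Sigma$ or $\dot P$ is nowhere zero on some open interval. On every subinterval of it there is a
compactly supported $b$ with $\calD b=\Sigma\dot b+\dot P^tb\ne0$, because $b$ and $\dot b$ can be prescribed freely
at a point. Taking infinitely many disjoint subintervals, we obtain an infinite-dimensional space $\calV$ of
functions that vanish near the ends of $I$, on which $\calD$ is injective. Then $\calV$ injects into
$\calB_a/\hK_a\cong T_a^\perp\calC/K_a$.

The subspace $\calV':=\{b\in\calV:\int_IP\dot b=0\}$ is also infinite dimensional. For $b\in\calV'$ the vector
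$(-\int_0^\bullet P\dot b,\ \dot b)$ vanishes near the ends and lies in $T_a\calC$. If it lies in $K_a$, it equals
$j(b+c)$ for a constant $c$ with $\calD(b+c)=0$. Then $\calD b$ belongs to the finite-dimensional space
$\calD(V^*)$. So the map $\calV'\to T_a\calC/K_a$ has finite-dimensional kernel.
\end{proof}

The set of $a\in\calC$ for which $P$ is constant and skew-symmetric is closed. By Proposition~\ref{p:alt}, each of
(b) and (c) says that it is dense, hence all of $\calC$. By \eqref{e:P} and Lemma~\ref{l:access}, this happens
if{f} $\sigma$ and $J$ vanish on $M_B$.

It remains to compare $J$ with $[\Lambda,\Lambda]$ when $\sigma=0$ on $M_B$. Let $x\in M_B$. Differentiating
$\sigma(X(u))=0$ along the paths of Lemma~\ref{l:access}, we see that $\nabla_\xi\sigma=0$ for all $\xi$ in
$\Ima\pi^\sharp_x=\Ima(\pi^\sharp_x)^t$. All derivatives in \eqref{e:J} are taken in such directions. So we may
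replace $\pi$ by $\Lambda$ in \eqref{e:J} at $x$, and $J_x=0$ if{f} $[\Lambda,\Lambda]_x=0$.
Theorem~\ref{t:finite} follows.

\subsection{Proof of Theorem~\ref{t:circle}}
Let $\Delta$ be the diagonal. A compatible loop is a path $a\in\calC':=\calC_\pi(M;\Delta)$ with $\eta(0)=\eta(1)$,
and $T_a\calC_\pi(M)$ is cut out of $T_a\calC'$ by the $m$ conditions $e(0)=e(1)$.

Equip $\calF_a$ with the norm $|\lambda(0)|+\|\phi\|_{L^1}$. The finite rank map $\varepsilon_a$ is continuous for
this norm. So its image is already attained on the dense subspace where $\phi$ vanishes near the ends. We can thus
change $\phi(0)$ at will by a small perturbation, and then restore the condition $\varepsilon_a=0$ by a small
correction in that subspace. It follows that the $m$ conditions are independent, and that $T_a\calC_\pi(M)$ is dense
in $T_a\calC'$ for this norm.

By the first fact, regularity again means that $\dim E_a$ is locally constant. By the second, and since each
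functional $\Omega(\cdot,z)$ on $\calF_a$ is continuous for this norm,
\[
T_a^\perp\calC_\pi(M)=j\calB_a\cap T_aT^*LM=j\calB_a^\circ.
\]
Here $\calB_a^\circ\subset\calB_a$ consists of the sections that are $C^1$ on the circle. It contains $E_a$.
So Lemma~\ref{l:hat} holds with $\calB^\circ$ and $\hK^\circ:=\hK\cap\calB^\circ$ in place of $\calB$ and $\hK$.

The constructions of subsection~\ref{s:pause} do not change a path near its ends, so they preserve loops.
The test vectors in Propositions~\ref{p:one}--\ref{p:three} and in the second case of Proposition~\ref{p:alt}
vanish near the ends. These proofs therefore apply without change. In the first case of Proposition~\ref{p:alt} we
have $W_a=\sfN$ and $\hK_a^\circ=\calB_a^\circ$, and the element $b=\int_0^\bullet\phi$ lies in $\calB_a^\circ$.
So the conclusions are the same.

Finally, consider Proposition~\ref{p:four}. The $H$-component of an element of $\hK_a$ is continuous on the circle
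and solves a differential equation with continuous data there, so it is $C^1$. For the $R$-component $n$, being
$C^1$ on the circle amounts to $\rho$ conditions. They are independent on $\hK_a$: we can change $\dot n(0)$ at will,
keeping $n(0)$, $n(1)$ and $\dot n(1)$ fixed, and undo the effect on $v(1)$ by a variation of $n$ supported in
$(0,1)$. So \eqref{e:codim} increases by the locally constant number $\rho$, and the criterion is again (4).
This proves Theorem~\ref{t:circle}.

\section{Semi-Poisson tensors}\label{s:semi}
Equip $TM\oplus T^*M$ with the pairing $\br{\xi+\alpha}{\xi'+\alpha'}=\alpha(\xi')+\alpha'(\xi)$ and the
Dorfman bracket
\[
[\xi+\alpha,\xi'+\alpha']=[\xi,\xi']+\calL_\xi\alpha'-\iota_{\xi'}\dd\alpha.
\]
Let $L:=\{\pi^\sharp\alpha+\alpha:\alpha\in T^*M\}$ be the graph of $\pi$. The pairing restricts to $\sigma$ on
$L\cong T^*M$, so $L\cap L^\perp\cong R$.

\begin{Prop}\label{p:algebroid}
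Let $\sigma$ have locally constant rank. For $\alpha\in\Gamma(R)$,
\begin{equation}\label{e:Lie}
J(\zeta,\alpha,\gamma)=(\calL_{\pi^\sharp\alpha}\pi)(\zeta,\gamma)+\pi(\iota_{\pi^\sharp\zeta}\dd\alpha,\gamma).
\end{equation}
The tensor $\pi$ is semi-Poisson if{f} $[\Gamma(L\cap L^\perp),\Gamma(L)]\subset\Gamma(L)$. In this case $R$ is a Lie
algebroid with anchor $\pi^\sharp$ and bracket
$[\alpha,\beta]=\calL_{\pi^\sharp\alpha}\beta-\iota_{\pi^\sharp\beta}\dd\alpha$.
\end{Prop}
\begin{proof}
The vector field $\xi:=\pi^\sharp\alpha$ has components $\xi^s=\alpha_l\pi^{ls}=-\pi^{sl}\alpha_l$. Hence
\begin{align*}
(\calL_\xi\pi)^{ks}&=\alpha_l\pi^{lr}\nabla_r\pi^{ks}+\pi^{rs}\nabla_r(\pi^{kl}\alpha_l)-\pi^{kr}\nabla_r(\alpha_l\pi^{ls})\\
&=\alpha_lJ^{kls}-\pi^{kr}(\nabla_r\alpha_l-\nabla_l\alpha_r)\pi^{ls},
\end{align*}
which is \eqref{e:Lie}. For a $1$-form $\zeta$, the vector part of $[\xi+\alpha,\pi^\sharp\zeta+\zeta]$ minus
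$\pi^\sharp$ of its form part is
\[
(\calL_\xi\pi)^\sharp\zeta+\pi^\sharp(\iota_{\pi^\sharp\zeta}\dd\alpha)=J(\zeta,\alpha,\cdot).
\]
This proves the equivalence. The operator $[\xi+\alpha,\cdot\,]$ is a derivation of the pairing. If it preserves
$\Gamma(L)$, it therefore preserves $\Gamma(L^\perp)$ and $\Gamma(L\cap L^\perp)$. So $L\cap L^\perp$ is an isotropic
subbundle closed under the Dorfman bracket, and hence a Lie algebroid.
\end{proof}

For $\sigma\ge0$, the bracket condition is the one by which \v Severa and Strobl \cite{SeS} define a generalized
metric transverse to $L\cap L^\perp$. Theorem~\ref{t:free} thus characterizes their notion, for graphs of tensors,
in terms of path spaces. We end with some examples.

\begin{Exa}[Quasi-Poisson manifolds]
Let a Lie algebra $\mathfrak g$ act locally freely on $M$, let $s\in S^2\mathfrak g$ be nondegenerate, and let $s_M$
be the induced tensor field. Let $\Lambda$ be an invariant bivector field such that $[\Lambda,\Lambda]$ is tangent to
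the orbits. Then $\pi=\Lambda+\frac12s_M$ is semi-Poisson. Indeed, $R$ is the annihilator of the orbits, and it is
locally spanned by the differentials of invariant functions $f$. The vector field
$\xi=\pi^\sharp\dd f=\Lambda^\sharp\dd f$ is invariant, so $\calL_\xi s_M=0$. Moreover, $\calL_\xi\Lambda$ is a
multiple of $\iota_{\dd f}[\Lambda,\Lambda]=0$. Now apply \eqref{e:Lie}. This covers the quasi-Poisson manifolds of
\cite{AKM} on the open set where the action is locally free.
\end{Exa}

\begin{Exa}[A nowhere semi-Poisson tensor]\label{x:null}
On $M=\bbR^3$ let $\pi=(\de_y+x\de_z)\otimes\de_x$. Then $R$ is spanned by $\alpha=\dd z-x\,\dd y$, and \eqref{e:Lie}
gives $J(\cdot,\alpha,\cdot)=-\pi$, which has no zeros. So the space of paths with free ends is not presymplectic.

Now take $B=\{0\}\times M$. Then $\calC$ is given by
\[
x(0)=0,\qquad y=z=0,\qquad\eta_y=-\dot x-x\eta_z,
\]
and $(x,\eta_x,\eta_z)$ are global coordinates on it. The form $\Theta$ restricts to $\int_I\eta_x\,\delta x$, so $K$
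consists of the $\eta_z$-directions and $\calC$ is presymplectic. Here $Y_a=0$ if $x\equiv0$, and $Y_a$ is a null
line otherwise. Thus the two terms in (4) can jump while their difference does not, and semidefiniteness cannot be
dropped from Corollary~\ref{c:semidef}.
\end{Exa}

\begin{Exa}[Riemannian manifolds]
Let $\pi$ be the inverse of a Riemannian metric and $\nabla$ its Levi-Civita connection. Then $R=0$, $E_a=0$ and
$Y_a=0$, and $h$ is the Levi-Civita transport. For a loop, $Z_a$ is the space of covectors fixed by the holonomy.
This agrees with the known kernel of the $2$-form on loop space studied by Atiyah \cite{A}.
By Theorem~\ref{t:circle}, $\calC_\pi(M)$ is presymplectic if{f} the metric is flat.
\end{Exa}

\begin{Exa}[The Jacobi identity on a hypersurface]
On $M=\bbR^3$ let $\pi=\de_x\wedge(\de_y+xz\,\de_z)$, so that $[\pi,\pi]$ vanishes exactly on the plane $z=0$.
Let $C$ be the $x$-axis and $B=C\times M$. Then $M_B$ is this plane, and $\pi(\dd y,\dd z)=0$.
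By Theorem~\ref{t:finite}, $\calC$ is coisotropic, although $\pi$ is Poisson on no nonempty open set.
\end{Exa}

\begin{thebibliography}{99}

\bibitem{AKM} A.~Alekseev, Y.~Kosmann-Schwarzbach and E.~Meinrenken, ``Quasi-Poisson manifolds,''
Canad.\ J. Math.\ \textbf{54} (2002), 3--29.

\bibitem{AS} A.~Alekseev and T.~Strobl, ``Current algebras and differential geometry,''
JHEP \textbf{03} (2005), 035.

\bibitem{A} M.~F.~Atiyah, ``Circular symmetry and stationary-phase approximation,''
Ast\'erisque \textbf{131} (1985), 43--59.

\bibitem{CaF04} I.~Calvo and F.~Falceto, ``Poisson reduction and branes in Poisson-Sigma models,''
Lett.\ Math.\ Phys.\ \textbf{70} (2004), 231--247; hep-th/0405176.

\bibitem{CaF06} I.~Calvo and F.~Falceto, ``Star products and branes in Poisson-Sigma models,''
Commun.\ Math.\ Phys.\ \textbf{268} (2006), 607--620; hep-th/0507050.

\bibitem{C08} A.~S.~Cattaneo, ``Deformation quantization and reduction,''
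Contemp.\ Math.\ \textbf{450} (2008), 79--101; math/0701378.

\bibitem{C14} A.~S.~Cattaneo, ``Coisotropic submanifolds and dual pairs,''
Lett.\ Math.\ Phys.\ \textbf{104} (2014), 243--270; arXiv:1306.3249.

\bibitem{CF01} A.~S.~Cattaneo and G.~Felder, ``Poisson sigma models and symplectic groupoids,''
in \emph{Quantization of Singular Symplectic Quotients}, Progr.\ Math.\ \textbf{198} (2001), 61--93.

\bibitem{CF04} A.~S.~Cattaneo and G.~Felder, ``Coisotropic submanifolds in Poisson geometry and branes in the
Poisson sigma model,'' Lett.\ Math.\ Phys.\ \textbf{69} (2004), 157--175; math/0309180.

\bibitem{CZ} A.~S.~Cattaneo and M.~Zambon, ``Pre-Poisson submanifolds,''
Travaux math\'ematiques \textbf{17} (2007), 61--74.

\bibitem{I} N.~Ikeda, ``Two-dimensional gravity and nonlinear gauge theory,''
Ann.\ Phys.\ \textbf{235} (1994), 435--464.

\bibitem{KM} P.~Kunkel and V.~Mehrmann, ``Local and global canonical forms for differential-algebraic equations
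with symmetries,'' arXiv:2201.01575.

\bibitem{LT} C.~Laurent-Gengoux and Y.~Turki, ``Cotangent paths as coisotropic subsets for local functions,''
arXiv:1512.05414.

\bibitem{SS} P.~Schaller and T.~Strobl, ``Poisson structure induced (topological) field theories,''
Mod.\ Phys.\ Lett.\ A \textbf{9} (1994), 3129--3136.

\bibitem{SeS} P.~\v Severa and T.~Strobl, ``Transverse generalized metrics and 2d sigma models,''
arXiv:1901.08904.

\end{thebibliography}

\end{document}
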